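\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{pre}[theo]{Proposition}
\newtheorem{cl}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}

\title{Sharper size sensitive packing numbers for the Hamming cube\\ and an improvement of Haussler's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the size sensitive packing lemma of Dutta and Ghosh and of Ezra, and determine its best constant asymptotically as the VC-dimension grows. The same method lowers the base in Haussler's packing lemma from $2e$ to less than $3$: a $\delta$-separated system of VC-dimension $D$ on $n\ge2\delta$ points has $O((3n/\delta)^D)$ members, with an absolute implied constant. The base cannot be less than $2$, and we show that $2$ is the correct value when all sets have size close to $\delta/2$. The proofs rest on differential inequalities for the number of projections onto a growing random sample.
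\end{abstract}

\section{Introduction}

Let $(X,\cP)$ be a set system with $|X|=n$. Through indicator vectors, $\cP$ is a set of vertices of the Hamming cube. Its \emph{projection} onto $Y\subseteq X$ is $\cP|_Y=\{S\cap Y:S\in\cP\}$, and its \emph{VC-dimension} is the largest size of a set $Y$ with $\cP|_Y=2^Y$. We measure projections by the following function.

\begin{defi}[Size sensitive shatter function]
For real $m,k\ge0$, let $\pi_\cP(m,k)$ be the maximum, over $Y\subseteq X$ with $|Y|\le m$, of the number of members of $\cP|_Y$ of size at most $k$.
\end{defi}

We call $\cP$ \emph{$\delta$-separated} if $|S\sd S'|\ge\delta$ for all distinct $S,S'\in\cP$. The basic bound on the size of such a system is due to Haussler; see also \cite{Cha,Mat}.

\begin{theo}[Haussler's packing lemma \cite{Hau}]
A $\delta$-separated system of VC-dimension at most $D$ has at most $e(D+1)(2en/\delta)^D$ members.
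\end{theo}

Ezra \cite{Ez14} considered systems that satisfy
\begin{equation}\label{eq:hyp}
\pi_\cP(m,k)\le Cm^{d_1}k^{d_2}\qquad(m,k\ge1),
\end{equation}
where $d_1\ge1$, $d_2\ge0$ and $d=d_1+d_2$. Dutta and Ghosh \cite{DG} and Ezra \cite{Ez} (see also \cite{DEG}) proved that if such a system is $\delta$-separated and its sets have size at most $l$, where $l\ge\delta/2$, then
\begin{equation}\label{eq:DG}
|\cP|\le c^*\Big(\frac n\delta\Big)^{d_1}\Big(\frac l\delta\Big)^{d_2},
\end{equation}
with $c^*$ independent of $n,l,\delta$. Mustafa \cite{Mus} gave a short proof of the more general bound
\[
|\cP|\le6\,\pi_\cP(4Dn/\delta,\,12Dl/\delta),
\]
where $D$ is the VC-dimension. (Under \eqref{eq:hyp} we have $2^D\le CD^d$, so $D$ is bounded in terms of $C$ and $d$.) The order of growth in $n,l,\delta$ is optimal \cite{DGJM}. What remains is the dependence on the dimension, and this is our subject.

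To state the main result, put
\[
\kappa(y)=\sup_{0<r<1}(1-r)\,r^{1-y(1-r)}\qquad(0\le y\le1).
\]
This function is continuous and convex, and increases strictly from $1/4$ to $1$. Let
\[
I(x)=\int_x^1\Big(\frac1u-\kappa^{-1}(u)\Big)\,du\qquad(1/4\le x\le1).
\]

\begin{theo}[Size sensitive packing lemma]\label{thm:main}
Let $\cP$ be a $\delta$-separated system of VC-dimension at most $D$, where $D\ge1$. Suppose its sets have size at most $l$, where $\delta/2\le l\le n$.
\begin{enumerate}[(a)]
\item For every $z>\ln3$, with $T=(\sqrt D+2\sqrt z)^2$,
\[
|\cP|\le\frac{\pi_\cP(2Tn/\delta,\ 2Tl/\delta)}{1-3e^{-z}}.
\]
\item For every $\eta>0$ there is $K_\eta$, depending only on $\eta$, such that for every $x\in[1/4,1]$, with $z=(I(x)+\eta)D+K_\eta$,
\[
|\cP|\le e^z\,\pi_\cP\Big(\big(\sqrt{2xDn/\delta}+\sqrt z\big)^2,\ \big(\sqrt{2xDl/\delta}+\sqrt z\big)^2\Big).
\]
\end{enumerate}
\end{theo}

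For large $D$, part (a) replaces Mustafa's constants $6,4,12$ by $1+o(1)$, $2+o(1)$, $2+o(1)$. Part (b) uses samples smaller than Haussler's argument allows. Since $I(1)=I'(1)=0$, it gains a factor exponential in $D$ over (a) when $d$ is a fixed fraction of $D$ and $l/\delta$ is large. For fixed $d$, part (a) is asymptotically exact.

\begin{theo}\label{thm:best}
Let $D\ge d_1+1$. Let $\gamma$ be the least number such that \eqref{eq:DG} holds with $c^*=\gamma C$ for all $C$ and all systems as above of VC-dimension at most $D$. Then
\[
2^d(D-d_1)^{d_1}D^{d_2}\le\gamma\le\Big(1+\frac1D\Big)2^d\Big(\sqrt D+2\sqrt{\ln(3D+3)}\Big)^{2d}.
\]
In particular $\gamma=(1+o(1))(2D)^d$ for fixed $d_1,d_2$ as $D\to\infty$.
\end{theo}

Mustafa's bound gives $\gamma\le6(4D)^{d_1}(12D)^{d_2}$. Optimizing the sample size in Haussler's argument, as in \cite{KZ}, and adding a Chernoff bound would still overshoot $\gamma$ by the factor $(d+1)^{d+1}/d^d$.

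\paragraph*{Haussler's constant}
Let $c_0$ be the infimum of all $c$ for which $|\cP|=O((cn/\delta)^D)$ holds, with an implied constant depending only on $c$, for all $\delta$-separated systems of VC-dimension at most $D$ with $\delta\le n/2$. Haussler \cite{Hau} showed $1/(2e)\le c_0\le2e$ and posed the problem of closing the gap. The lower bound was raised to $1$ in \cite{BLL,GKM}, and \cite{GKM} has a better upper bound for nearly orthogonal families. To our knowledge the general upper bound $2e\approx5.44$ has not been improved before.

\begin{theo}\label{thm:haussler}
We have $2\le c_0\le2\exp\big(\int_0^1\kappa(y)\,dy\big)<2.98$. In particular, there is an absolute constant $K$ such that $|\cP|\le K(3n/\delta)^D$ whenever $\delta\le n/2$.
\end{theo}

We expect that $c_0=2$, but we have not proved it. We do prove the corresponding statement when the sets are nearly as small as separation permits.

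\begin{theo}\label{thm:shallow}
Let $0<\eps\le1/100$ and $\delta\le n$. If $\cP$ is $\delta$-separated, has VC-dimension at most $D$, and its sets have size at most $(1+\eps)\delta/2$, then
\[
|\cP|\le K_\eps\Big(\big(2+O(\sqrt\eps\ln(1/\eps))\big)\frac n\delta\Big)^D,
\]
where $K_\eps$ depends only on $\eps$. For no $\eps>0$ can the base be taken below $2$.
\end{theo}

\section{Preliminaries}

Throughout, $\cP$ is $\delta$-separated with VC-dimension at most $D$, and $M=|\cP|$.

\subsection{Poisson samples and their cells}

Let $\nu(Y)=2|Y|/\delta$, so that $\nu(S\sd S')\ge2$ for distinct $S,S'\in\cP$. All integrals over $X$ are with respect to $\nu$. For $Q\subseteq\cP$ and $v\in X$, let $Q_{v,1}$ consist of the members of $Q$ that contain $v$, and let $Q_{v,0}=Q\setminus Q_{v,1}$. Separation has two immediate consequences.
\begin{enumerate}[(S1)]
\item For any $Z\subseteq X$, at most one $S\in\cP$ has $\nu(S\sd Z)<1$.
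\item For any $Q\subseteq\cP$, we have $\int|Q_{v,0}|\,|Q_{v,1}|\,d\nu(v)\ge|Q|(|Q|-1)$.
\end{enumerate}

Let $A_\tau$ be the random multiset in which the points $v\in X$ have independent Poisson multiplicities with mean $\tau\nu(\{v\})$. For $s\le\tau$ we may write $A_\tau=A_s+B$, with $B$ independent of $A_s$. For functions $F$ growing at most exponentially in the size of the multiset, we have the standard identities
\begin{align}
\frac d{d\tau}\E F(A_\tau)&=\E\int\big(F(A_\tau+v)-F(A_\tau)\big)\,d\nu(v),\label{eq:der}\\
\E\sum_{v\in A_\tau}F(A_\tau-v,v)&=\tau\,\E\int F(A_\tau,v)\,d\nu(v).\label{eq:mecke}
\end{align}
We use Chernoff's bound in the following form: a Poisson variable of mean at most $\mu$ exceeds $(\sqrt\mu+\sqrt z)^2$ with probability at most $e^{-z}$.

The \emph{cells} of a multiset $A$ are the classes of members of $\cP$ with the same projection onto $A$. Write $\cC(A)$ for the set of cells and $N(\tau)=\E|\cC(A_\tau)|$. If $\mu=\tau\nu(X)\ge D$, Sauer's lemma \cite{Sau} gives
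\begin{equation}\label{eq:sauer}
N(\tau)\le\sum_{i\le D}\E\binom{|A_\tau|}i=\sum_{i\le D}\frac{\mu^i}{i!}\le\Big(\frac{e\mu}D\Big)^D.
\end{equation}

\subsection{The unit distance graph}

The unit distance graph of a set system joins two members when they differ in exactly one point. If the VC-dimension is at most $D$, it has at most $D$ times as many edges as vertices \cite{HLW}. The next lemma is Haussler's weighted form of this fact \cite{Hau,Cha}, stated for Poisson samples.

\begin{lemma}\label{lem:ud}
Let $\omega(A,Q)\ge0$ be defined for multisets $A$ and subfamilies $Q\subseteq\cP$. Assume that $\omega(A,\emptyset)=0$ and that $\omega$ grows at most exponentially in $|A|$. Then
\[
\tau\,\E\sum_{Q\in\cC(A_\tau)}\int\min_{\sigma\in\{0,1\}}\omega(A_\tau+v,Q_{v,\sigma})\,d\nu(v)\le D\,\E\sum_{Q\in\cC(A_\tau)}\omega(A_\tau,Q).
\]
\end{lemma}

\begin{proof}
Fix $A$. In the unit distance graph of $\cP|_A$, give the vertex corresponding to a cell $Q$ the weight $\omega(A,Q)$, and give each edge the smaller weight of its ends. Apply the edge bound to the vertices of weight greater than $\theta$ and integrate over $\theta$. This bounds the total edge weight by $D\sum_Q\omega(A,Q)$.

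For $v\in A$, the sum $\sum_{Q\in\cC(A-v)}\min_\sigma\omega(A,Q_{v,\sigma})$ is the total weight of the edges in direction $v$ if $v$ occurs once in $A$, and is zero otherwise. Sum over $v\in A$ and use \eqref{eq:mecke}.
\end{proof}

\section{Size-sensitive packing bound}

Theorem~\ref{thm:main} follows from two lower bounds on the number of cells.

\begin{pre}\label{pre:sample}
\begin{enumerate}[(i)]
\item For $\tau\ge D$,
\[
M-N(\tau)\le M(e\tau/D)^De^{-\tau}\le Me^{-(\sqrt\tau-\sqrt D)^2}.
\]
\item For every $\eta>0$ there is $K'_\eta$, depending only on $\eta$, such that for all $x\in[1/4,1]$,
\[
M\le K'_\eta\,e^{(I(x)+\eta)D}N(xD).
\]
\end{enumerate}
\end{pre}

The middle expression in (i) is Chernoff's bound for a Poisson variable of mean $\tau$ to be at most $D$. A tail of this shape is known for convex scenario programs \cite{CG}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in \cite{Mus}, we charge the long projections to $M$. Let
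\[
m=\big(\sqrt{2\tau n/\delta}+\sqrt z\big)^2,\qquad k=\big(\sqrt{2\tau l/\delta}+\sqrt z\big)^2.
\]
The event $|A_\tau|>m$, and each event $|A_\tau\cap S|>k$ with $S\in\cP$, has probability at most $e^{-z}$. Hence
\[
N(\tau)\le\pi_\cP(m,k)+2Me^{-z}.
\]
For (a), take $\tau=(\sqrt D+\sqrt z)^2$. Then $N(\tau)\ge M(1-e^{-z})$ by (i). Since $2n/\delta\ge2l/\delta\ge1$, we also have $m\le2Tn/\delta$ and $k\le2Tl/\delta$. For (b), take $\tau=xD$ and $K_\eta=\ln(4K'_\eta)$, with $K'_\eta\ge1$. Then $N(\tau)\ge4Me^{-z}$ by (ii).
\end{proof}

\paragraph*{Intuition}
In our notation Haussler's argument gives $N(\tau)\ge(1-D/\tau)M$, which says nothing for $\tau\le D$. We instead follow $N$ backwards from $\tau\approx D$, where it is comparable to $M$. Lemma~\ref{lem:ud} with unit weights gives $N'\le(D/\tau)N$, and any saving in this inequality improves the packing bound.

To find a saving, group the cells according to a slightly smaller sample, and apply Lemma~\ref{lem:ud} to the groups. By (S1), almost every cell consisting of a single set disagrees with the majority of its group on a set of measure at least $1$. These disagreements count against the allowance $D/\tau$, yet they create no new cells. So if most cells are singletons, then roughly $N'\le(D/\tau-1)N$. On the other hand, by (S2) a large cell is split at rate at least about $4$, so large cells cannot predominate once $\tau>D/4$. To handle all cell sizes together, we count the cells with a bounded concave weight.

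\paragraph*{Details}
We begin with (i). Say that $v$ \emph{splits} $Q$ if $Q_{v,0}$ and $Q_{v,1}$ are both nonempty. By \eqref{eq:der},
\[
N'(\tau)=\E\sum_{Q\in\cC(A_\tau)}\nu\{v:v\text{ splits }Q\}.
\]
Use Lemma~\ref{lem:ud} with $\omega(Q)=\max(|Q|-1,0)$. Here
\[
\min_\sigma\omega(Q_{v,\sigma})=\min_\sigma|Q_{v,\sigma}|-\mathbf 1[v\text{ splits }Q],
\]
and $\int\min_\sigma|Q_{v,\sigma}|\,d\nu\ge|Q|-1$ by (S2). With $W=M-N$ we obtain $\tau(W+W')\le DW$. Thus $e^\tau\tau^{-D}W(\tau)$ is non-increasing, and $W(D)\le M$ gives the first inequality in (i). The second follows from $\ln t\le t-1$ with $t=\sqrt{\tau/D}$.

For (ii), let $U$ be a large constant and define
\[
\alpha(w)=\begin{cases}1,&0\le w\le e^U,\\ 2-(\ln w)/U,&e^U\le w\le e^{2U},\\ 0,&w\ge e^{2U}.\end{cases}
\]
Let $\phi(w)=w$ for $0\le w\le1$, and $\phi(w)=\exp\int_1^w\alpha(t)\,dt/t$ for $w\ge1$. Then $\phi'(w)=\alpha(w)\phi(w)/w$. Both $\alpha(w)$ and $\phi(w)/w$ are non-increasing, so $\phi$ is concave and non-decreasing. Also $1\le\phi(w)\le e^{3U/2}$ for $w\ge1$. Hence the potential
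\[
\Phi(\tau)=\E\sum_{R\in\cC(A_\tau)}\phi(|R|)\qquad\text{satisfies}\qquad N\le\Phi\le e^{3U/2}N.
\]

\begin{cl}\label{cl:ode}
We always have $\Phi'(\tau)\le(D/\tau)\Phi(\tau)$. Moreover, let $0<y<1$ and $\kappa(y)<x_0\le1$. If $U$ is large enough in terms of $y$ and $x_0$, there is $K=K(y,x_0,U)$ such that
\[
\Phi'(\tau)\le\Big(\frac Ds-y\Big)\Phi(\tau)+K\Phi(s)\qquad\text{whenever }x_0D\le s\le\tau.
\]
\end{cl}

We first deduce (ii) from the claim. Let $J=\lceil2/\eta\rceil$. Apply the claim with $y=i/J$ and $x_0=\kappa((i+1)/J)$ for $1\le i<J$, using one common $U$, and use its first assertion in place of $i=0$. Put $f(s)=D/s-\kappa^{-1}(s/D)$, which is non-negative. For $D/4\le s\le\tau\le D$, the choice $i=\max(0,\lfloor J\kappa^{-1}(s/D)\rfloor-1)$ gives
\begin{equation}\label{eq:delay}
\Phi'(\tau)\le(f(s)+\eta)\Phi(\tau)+K\Phi(s),
\end{equation}
where $U$ and $K$ depend only on $\eta$.

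Choose $L>0$ with $Ke^{-2\eta L}<\eta$, and let $\tau_0=xD$. We compare $\Phi$ with
\[
F(\tau)=2e^{4L}\Phi(\tau_0)\exp\Big(2\eta(\tau-\tau_0)+\int_{\tau_0}^{\max(\tau_0,\tau-L)}f(s)\,ds\Big),\qquad\tau_0\le\tau\le D.
\]
Since $\Phi'\le4\Phi$ in this range, $\Phi(\tau)<F(\tau)$ for $\tau\le\tau_0+L$. Suppose there is a first time $\tau\le D$ with $\Phi(\tau)=F(\tau)$, and put $s=\tau-L$. Then $\Phi(s)\le F(s)\le e^{-2\eta L}F(\tau)$, so \eqref{eq:delay} gives
\[
\Phi'(\tau)<(f(s)+2\eta)F(\tau)=F'(\tau).
\]
This is impossible at a first crossing. As $\int_{\tau_0}^Df=DI(x)$, we conclude that
\[
\Phi(D)\le2e^{4L}\Phi(xD)\,e^{(I(x)+2\eta)D}.
\]
Finally, let $\tau_1=(\sqrt D+1)^2$. By (i) and the first assertion of the claim,
\[
M/2\le N(\tau_1)\le\Phi(\tau_1)\le(\tau_1/D)^D\Phi(D)\le e^{2\sqrt D}\Phi(D)\le e^{\eta D+1/\eta}\Phi(D).
\]
Together with $\Phi\le e^{3U/2}N$, this proves (ii) with $3\eta$ in place of $\eta$, which suffices.

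The proof of Claim~\ref{cl:ode} needs an elementary inequality, which is the source of the function $\kappa$.

\begin{cl}\label{cl:mult}
Let $0<y<y'<1$, $\kappa(y')<x_0$ and $\eps=(y'-y)/3$. There is a continuous function $\beta:[0,1]\to[\eps x_0,\infty)$, equal to $\eps x_0$ on $[y',1]$, such that for all $\alpha\in[0,1]$ and $r\in(0,1]$,
\[
\beta(\alpha)r^\alpha+\alpha r\ge\Big(y+2\eps+\frac{\beta(\alpha)}{x_0}\Big)r(1-r).
\]
\end{cl}

\begin{proof}[Proof of Claim~\ref{cl:ode}]
Write $A_\tau=A_s+B$. Each cell $R$ of $A_\tau$ lies in a unique cell $Q$ of $A_s$.

\emph{Step 1: the edge bound at the coarser level.}
Let $\Lambda\ge0$ be any function on the non-negative integers with $\Lambda(0)=0$. Condition on $B$. For $Q'\subseteq\cP$, let $\omega(Q')$ be the sum of $\Lambda(|R'|)$ over the classes $R'$ into which projection onto $B$ divides $Q'$. For a cell $Q$ of $A_s$ this means
\[
\omega(Q)=\sum_{R\subseteq Q}\Lambda(|R|),\qquad\omega(Q_{v,\sigma})=\sum_{R\subseteq Q}\Lambda(|R_{v,\sigma}|),
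\]
where $R$ runs over cells of $A_\tau$. Let $Z_Q=\{v:\omega(Q_{v,1})>\omega(Q_{v,0})\}$. For a cell $R\subseteq Q$ write
\[
w=|R|,\qquad b=b(v)=\#\{S\in R:v\in S\sd Z_Q\},\qquad r=b/w.
\]
Then $\min_\sigma\omega(Q_{v,\sigma})=\sum_{R\subseteq Q}\Lambda(b(v))$. Applying Lemma~\ref{lem:ud} to $A_s$ and averaging over $B$ gives
\begin{equation}\label{eq:two}
\E\sum_R\int\Lambda(b)\,d\nu\le\frac Ds\,\E\sum_R\Lambda(w).
\end{equation}
By \eqref{eq:der} and the concavity of $\phi$,
\begin{equation}\label{eq:phi}
\Phi'(\tau)=\E\sum_R\int\big(\phi(b)+\phi(w-b)-\phi(w)\big)\,d\nu\le\E\sum_R\int\big(\phi(b)-\alpha(w)\,r\,\phi(w)\big)\,d\nu.
\end{equation}
The choice $\Lambda=\phi$, $s=\tau$ proves the first assertion.

\emph{Step 2: reduction to a single cell.}
Choose $y'\in(y,1)$ with $\kappa(y')<x_0$, and take $\eps$ and $\beta$ from Claim~\ref{cl:mult}. Put $a(w)=\beta(\alpha(w))$ and $H=1+\max\beta/x_0$. Use \eqref{eq:two} with $\Lambda=(1+a)\phi$. Since $D/s\le1/x_0$, inequality \eqref{eq:phi} becomes
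\[
\Phi'(\tau)\le\frac Ds\Phi(\tau)-\E\sum_R\phi(w)G(R),
\]
where
\[
G(R)=\int\Big(a(b)\frac{\phi(b)}{\phi(w)}+\alpha(w)r\Big)d\nu-\frac{a(w)}{x_0}.
\]
We shall show that $G(R)\ge y$ for all but at most one cell $R$ in each $Q$. Every cell satisfies $\phi(w)(y-G(R))\le He^{3U/2}$, and the expected number of cells $Q$ is $N(s)\le\Phi(s)$. So the claim will follow with $K=He^{3U/2}$.

\emph{Step 3: cells with $\alpha(w)\ge y'$.}
Here $a(w)=\eps x_0$. By (S1), in all but at most one cell $R\subseteq Q$ every member $S$ has $\nu(S\sd Z_Q)\ge1$. In such a cell $\int r\,d\nu\ge1$, and so $G(R)\ge y'-\eps\ge y$.

\emph{Step 4: cells with $\alpha(w)<y'$.}
Here $w>e^U$. We show that for large $U$ and all integers $0\le b\le w$,
\begin{equation}\label{eq:point}
a(b)\frac{\phi(b)}{\phi(w)}+\alpha(w)r\ge\Big(y+\eps+\frac{a(w)}{x_0}\Big)r(1-r).
\end{equation}
The right side is at most $Hr(1-r)$, and the case $b=0$ is trivial. Fix $r_0\in(0,1/2)$ with $\eps x_0\,r_0^{-(1-y')/2}\ge H$, and note that $Hr_0\le\eps x_0$. On the interval $[r_0w,w]$ the function $\alpha$ varies by at most $\ln(1/r_0)/U$. We may assume that this is at most $(1-y')/2$.
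\begin{itemize}
\item If $r\ge1-r_0$, concavity gives $\phi(b)\ge r\phi(w)$. The left side of \eqref{eq:point} is then at least $\eps x_0r\ge Hr(1-r)$.
\item If $0<r\le r_0$, then
\[
\frac{\phi(b)}{r\phi(w)}=\exp\int_b^w(1-\alpha(t))\frac{dt}t\ge r_0^{-(1-y')/2},
\]
so the left side is at least $Hr$.
\item If $r_0\le r\le1-r_0$, then $a(b)\phi(b)/\phi(w)-a(w)r^{\alpha(w)}$ tends to $0$ as $U\to\infty$, uniformly in $b$ and $w$, because $\beta$ is uniformly continuous. Claim~\ref{cl:mult} leaves a margin $\eps r(1-r)\ge\eps r_0/2$, which absorbs this error.
\end{itemize}
Now (S2) gives $\int r(1-r)\,d\nu\ge1-1/w\ge1-e^{-U}$. Integrating \eqref{eq:point}, we get $G(R)\ge y+\eps-He^{-U}\ge y$ for large $U$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:mult}]
Put $g(r)=y'(1-r)-\alpha$ and $h(r)=r^{\alpha-1}-(1-r)/x_0$. Where $g(r)\ge0$ we have $r^{\alpha-1}\ge r^{y'(1-r)-1}\ge(1-r)/\kappa(y')$, and therefore
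\[
h(r)\ge\big(1-\kappa(y')/x_0\big)r^{\alpha-1}\ge\big(1-\kappa(y')/x_0\big)r^{y'-1}>0.
\]
So the function that equals $g/h$ where $g>0$ and $r>0$, and equals $0$ elsewhere, is continuous in $(\alpha,r)\in[0,1]^2$. Its maximum over $r$, which we call $\beta_0(\alpha)$, is continuous in $\alpha$ and vanishes for $\alpha\ge y'$.

We have $\beta_0h\ge g$ on all of $(0,1]$. For $\alpha\ge y'$ this is clear. For $\alpha<y'$ the maximum is attained at some $r\in(0,1)$ with $g(r)>0$. At this point the convex function $\beta_0h-g$ has a local minimum of value $0$, which is then a global minimum.

Set $\beta=\beta_0+\eps x_0$. As $h\ge-(1-r)/x_0$, we get $\beta h\ge g-\eps(1-r)$. Multiply by $r$ and use $y'-\eps=y+2\eps$.
\end{proof}

Proposition~\ref{pre:sample} and Theorem~\ref{thm:main} are now proved.

\section{Improving Haussler's constant}

We prove the upper bounds in Theorem~\ref{thm:haussler}. Since $\int_{1/4}^1\kappa^{-1}=1-\int_0^1\kappa$, we have $I(1/4)=\ln4-1+\int_0^1\kappa$. At $\tau=D/4$ the expected sample size is $Dn/(2\delta)\ge D$. Proposition~\ref{pre:sample}(ii) and \eqref{eq:sauer} then give, for every $\eta>0$,
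\[
M\le K'_\eta\,e^{(I(1/4)+\eta)D}\Big(\frac{en}{2\delta}\Big)^D=K'_\eta\Big(2\exp\Big(\eta+\int_0^1\kappa\Big)\frac n\delta\Big)^D.
\]

To bound the integral, fix $0<y<1$. The logarithmic derivative of $(1-r)r^{1-y(1-r)}$ in $r$ is $p(r)/r$, where
\[
p(r)=1-y-\frac r{1-r}+yr(1+\ln r).
\]
We have $p'(r)=-(1-r)^{-2}+y(2+\ln r)\le-(1+2r)+(1+r)<0$. Thus if $p(r_1)>0>p(r_2)$, the maximum is attained in $[r_1,r_2]$, and $\kappa(y)\le(1-r_1)r_2^{1-y(1-r_1)}$. This yields the following bounds.
\[
\begin{array}{c|ccc}
y&0.5&0.75&0.9\\\hline
r_1&0.323&0.129&0.030\\
r_2&0.325&0.130&0.031\\
\kappa(y)\le&0.322&0.430&0.625
\end{array}
\]
As $\kappa$ is convex with $\kappa(0)=1/4$ and $\kappa(1)=1$, the trapezoid rule gives
\[
\int_0^1\kappa\le0.143+0.094+0.079125+0.08125<0.398.
\]
Hence $c_0\le2e^{0.398}<2.98$.

\section{Systems of very small sets}

We prove the upper bound in Theorem~\ref{thm:shallow}. The empty set now serves as a common centre for all cells, which lets us reward long projections directly.

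\paragraph*{Details}
Let $\lambda=\eps^{-1/2}\ge10$. We may assume $M\ge\lambda^2$. Separation gives $1-\eps\le\nu(S)\le1+\eps$ and $\nu(S\cap S')\le\eps$ for distinct $S,S'\in\cP$. Call $Q\subseteq\cP$ \emph{large} if $|Q|\ge\lambda^2$. For large $Q$, the function $r(v)=|Q_{v,1}|/|Q|$ satisfies
\[
\int r\,d\nu\ge1-\eps,\qquad\int r^2\,d\nu\le\frac{1+\eps}{|Q|}+\eps\le3\eps.
\]
For $Q=\mathcal P$, the Cauchy--Schwarz inequality shows that $\nu(X)\ge(1-\eps)^2/(3\eps)\ge\lambda$.

Let $\tau=D/(\lambda-5)$ and $\omega(A,Q)=\sum_{S\in Q}\lambda^{|A\cap S|}$, where intersections are counted with multiplicity. The expected total weight of the cells is
\[
\Omega=\sum_{S\in\cP}e^{(\lambda-1)\tau\nu(S)}\ge Me^D.
\]
For a cell $Q$ of $A$ we have $\min_\sigma\omega(A+v,Q_{v,\sigma})=\omega(A,Q)\min(1-r,\lambda r)$. If $Q$ is large, then
\[
\int\min(1-r,\lambda r)\,d\nu\ge\int\lambda r(1-\lambda r)\,d\nu\ge\lambda-4.
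\]
By Lemma~\ref{lem:ud}, large cells contribute at most $\frac{\lambda-5}{\lambda-4}\Omega\le(1-1/\lambda)\Omega$ to $\Omega$.

Weighting a Poisson variable $\xi$ by $\lambda^\xi$ multiplies its mean by $\lambda$. So the terms with
\[
|A_\tau\cap S|>j:=\Big(\sqrt{(1+\eps)\lambda\tau}+\sqrt{\ln(2\lambda)}\Big)^2
\]
contribute at most $\Omega/(2\lambda)$. Each remaining cell has weight at most $\lambda^{j+2}$, and therefore $\Omega/(2\lambda)\le\lambda^{j+2}N(\tau)$. Since $\tau\nu(X)\ge D$, we can apply \eqref{eq:sauer} and get
\[
M\le2\lambda^{j+3}\Big(\frac{\nu(X)}{\lambda-5}\Big)^D.
\]
Finally,
\[
j\le(1+1/\lambda)(1+\eps)\lambda\tau+(1+\lambda)\ln(2\lambda)=(1+O(1/\lambda))D+(1+\lambda)\ln(2\lambda).
\]
Hence $M\le K_\eps\big((1+O(\lambda^{-1}\ln\lambda))\,\nu(X)\big)^D$. As $\nu(X)=2n/\delta$, this is the required bound.

\section{Lower bounds and the best constant}

The upper bound in Theorem~\ref{thm:best} is Theorem~\ref{thm:main}(a) with $z=\ln(3D+3)$. All our lower bounds come from hyperplanes over a finite field. This is a standard construction: the case $q=2$ is essentially the Hadamard example of \cite{GKM}, and affine hyperplanes give the covering lower bounds of \cite{ST}.

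Let $D\ge2$. Let $X$ be the projective space of dimension $D$ over $\mathbb F_q$, and let $\cP$ be its set of hyperplanes. Then
\[
n=M=\frac{q^{D+1}-1}{q-1},\qquad l=\frac{q^D-1}{q-1},\qquad\delta=2q^{D-1},
\]
where $l$ is the size of a hyperplane and $\delta$ is the distance between any two. A shattered set is independent and lies in a hyperplane, so the VC-dimension is at most $D$. For fixed $D$ and $q\to\infty$,
\[
2n/\delta\sim q,\qquad2l/\delta\to1,\qquad M\sim(2n/\delta)^D.
\]
As $D$ is arbitrary, this proves the lower bounds in Theorems~\ref{thm:haussler} and~\ref{thm:shallow}.

For Theorem~\ref{thm:best}, we show that \eqref{eq:hyp} holds with $C=(1+o(1))C_0$ as $q\to\infty$, where
\[
C_0=Mq^{-d_1}(D-d_1)^{-d_1}D^{-d_2}.
\]
Let $|Y|\le m$ with $m\ge1$, and put $s=\lceil d_1\rceil$.

First consider the hyperplanes spanned by their intersection with $Y$. Each contains at least $D(D-1)\cdots(D-s+1)\ge(D-d_1)^s$ ordered independent $s$-tuples from $Y$, and each such tuple lies in at most $Mq^{-s}$ hyperplanes. With $\rho=m/(q(D-d_1))$, their number is therefore at most $M\min(1,\rho^s)\le M\rho^{d_1}$. Their projections have size at least $D$, so they are counted only when $k\ge D$. They thus contribute at most $C_0m^{d_1}k^{d_2}$.

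Every other projection is the intersection of $Y$ with the span of at most $D-1$ points of $Y$. As $d_1\le D-1$ and $M\ge q^D$, the number of these is at most
\[
\min\big(M,(2m)^{D-1}\big)\le M^{1-d_1/(D-1)}(2m)^{d_1}=o(C_0)\,m^{d_1},
\]
uniformly in $m$. So \eqref{eq:hyp} holds as claimed, and
\[
M=(1-o(1))\,C\,2^d(D-d_1)^{d_1}D^{d_2}\Big(\frac n\delta\Big)^{d_1}\Big(\frac l\delta\Big)^{d_2}.
\]
Letting $q\to\infty$ gives the lower bound in Theorem~\ref{thm:best}.

\end{document}
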